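\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zero}{\hat 0}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\bf Shellability of Parabolic Support Posets for Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a shelling of the parabolic support poset of every
finite Coxeter group. It yields a descent formula for the numerator
of the $q$-Zeta series and proves the positivity observed by
Chapoton. For an infinite Coxeter group, the poset is never
Cohen--Macaulay.
\end{abstract}

\section*{Introduction}

The enumeration of chains in a graded poset is closely tied to the
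topology of its order complex. Its basic invariants, the flag
$h$-numbers, are defined by alternating sums. Since the work of
Stanley \cite{St} and Bj\"orner \cite{Bj}, the standard way to show
that they are nonnegative has been to find a labelling or a {\it
shelling} under which they count maximal chains with given descents.

\vskip 3mm
Let $(W,S)$ be a Coxeter system. Deleting the nodes outside
$J\subset S$ from the Coxeter diagram gives a subgroup $W_J$, and
each $w\in W$ has a component $w_J$ in this subgroup. Declaring all
the $w_J$ to lie below $w$ defines the {\it parabolic support poset}
$P(W)$ of Bergeron, Hohlweg and Zabrocki \cite{BHZ}. They proved that
$P(W)$ is graded and that each of its intervals is an upper
semimodular, hence shellable, lattice. The poset itself is usually
not an interval, since every element of full support is maximal.

\vskip 2mm
In \cite{Ch}, Chapoton introduced a $q$-analogue of the Zeta
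polynomial of a poset. The generating series of its values is
rational. Its numerator has nonnegative coefficients for bounded
graded posets with an $R$-labelling, but not in general. Chapoton
observed that positivity also appears to hold for some unbounded
families, among them the posets $P(W)$ with $W$ finite
\cite[Section 5.2]{Ch}. Wang and Li recently proved positivity for
root posets and for posets of cells of Ferrers diagrams, and they
listed the case of $P(W)$ as open \cite[Section 11.3]{WL}.

\vskip 3mm
We settle this case by shelling the whole poset $P(W)$. The argument
does not use the classification of finite Coxeter groups, and it gives
a combinatorial meaning to every flag $h$-number. It needs only two
properties of the weak order, so it applies to finite lattices of
torsion classes as well. We also prove that $P(W)$ is not
Cohen--Macaulay when $W$ is infinite. Since the intervals are
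shellable in that case too, the results of \cite{BHZ} on intervals do
not by themselves give the global statement.

\vskip 3mm
The construction rests on one observation. An element $u$ with
support $J$ lies below many maximal elements. One of them is
distinguished: the join, in the weak order, of $u$ with all the
generators outside $J$. We order the maximal elements so that, for all
$u$ at once, this one comes first among those above $u$. Below each
maximal element we then use Stanley's labelling of semimodular
lattices \cite{St,Bj}, with the order of the labels adapted to that
element.

\section{Coxeter groups and support posets}

Our reference for Coxeter groups is \cite{BB}, and for shellings it
is \cite{Bj}. The symbol $\subset$ allows equality. We use the
following notation:
$$\aligned
&(W,S) : \text{a Coxeter system of finite rank } n=|S|\ge 1.\\
&\ell,\ \mathcal T : \text{the length function and the set of reflections.}\\
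&W_J : \text{the subgroup generated by } J\subset S.\\
&w_0(J) : \text{the longest element of $W_J$, when $W_J$ is finite.}\\
&S(w) : \text{the set of generators in a reduced word for $w$.}\\
&N(w)=\{t\in\mathcal T\mid \ell(tw)<\ell(w)\} : \text{the inversion set.}\\
&u\le w : \text{the right weak order, that is, } N(u)\subset N(w).
\endaligned$$
The elements of $N(w)\cap S$ are the {\it left descents} of $w$. They
generate a finite group. For $J\subset S$, each $w$ factors uniquely
as $w=w_J\,x$, where $w_J\in W_J$ and $x$ has no left descent in $J$.
Lengths add in this factorization, and $N(w_J)=N(w)\cap W_J$.

\begin{defi}[\cite{BHZ}]
The {\it parabolic support poset} $P(W)$ is the set $W$ with the order
$$u\preceq w \iff u=w_{S(u)}.$$
\end{defi}

Taking parabolic components on the right gives an isomorphic poset,
through $w\mapsto w^{-1}$.

\vskip 2mm
We now isolate the two properties of the weak order that we need. Let
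$L$ be a finite lattice with least element $\zero$, and let $S$ be its
set of atoms. For $J\subset S$ and $x\in L$, put
$$z_J=\bigvee_{s\in J}s,\qquad x_J=x\wedge z_J .$$

\begin{defi}
We call $L$ a {\it parabolic lattice} if the following hold for all
$x,y\in L$ and $J\subset S$.

\vskip 1mm
{\bf (L1)} $(x\vee y)_J=x_J\vee y_J$.

{\bf (L2)} If $x\ne x_J$, then $x_{J\cup\{s\}}\ne x_J$ for some $s\in S$.
\end{defi}

Let $L$ be parabolic. For an atom $s\notin J$, condition {\bf (L1)}
gives $z_J\wedge s=\bigvee_{t\in J}(t\wedge s)=\zero$. Applying
{\bf (L1)} once more, and {\bf (L2)} with $J=S$, we obtain
\begin{equation}\label{eq:proj}
(z_K)_J=z_{J\cap K},\qquad (x_K)_J=x_{J\cap K},\qquad x_S=x .
\end{equation}
Hence there is a least set $J$ with $x\le z_J$. We denote it by $S(x)$
and call it the {\it support} of $x$. Thus $x=x_J$ if and only if
$S(x)\subset J$, and
\begin{equation}\label{eq:supp}
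S(x\vee y)=S(x)\cup S(y),\qquad S(z_K)=K,\qquad S(x_J)\subset J .
\end{equation}
Write $x\preceq y$ if $x=y_{S(x)}$. By \eqref{eq:proj}, this holds
exactly when $x=y_J$ for some $J$, so $\preceq$ is a partial order
with least element $\zero$. We denote the resulting poset by $P(L)$.
The symbols $\le$, $\vee$, $\wedge$ will always refer to $L$, while
chains and intervals are taken in $P(L)$.

\begin{example}\label{ex:weak}
Let $W$ be finite. The weak order is a lattice with set of atoms $S$,
and $z_J=w_0(J)$. Since $N(w_0(J))=\mathcal T\cap W_J$, the meet
$w\wedge z_J$ is the parabolic component $w_J$. So the two meanings of
$w_J$, $S(w)$ and $\preceq$ agree.

Condition {\bf (L1)} is known \cite{Je,Re}, and we recall a proof. Put
$v=x_J\vee y_J$, which lies in $W_J$. The element
$v'=v\,w_0(J)\,w_0(S)$ has inversion set
$N(v)\cup(\mathcal T\sm W_J)$. Therefore $x,y\le v'$, and
$(x\vee y)_J\le v'_J=v$. The opposite inequality is clear.

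For {\bf (L2)}, let $w=w_J\,x$ with $x\ne e$, and let $s$ be a left
descent of $x$. Then $w_J<w_Js\le w$ and $w_Js\in W_{J\cup\{s\}}$,
whence $w_J<w_{J\cup\{s\}}$.
\end{example}

\begin{example}
Let $A$ be a finite dimensional algebra whose category of finite
dimensional modules has finitely many torsion classes. They form a
lattice $L$ (see \cite{DIRRT}). The meet is the intersection, and
$x\vee y$ consists of the modules with a filtration whose factors lie
in $x$ or in $y$. The atoms correspond to the simple modules, and
$z_J$ consists of the modules whose composition factors all lie in $J$.

As $z_J$ is closed under submodules and quotients, {\bf (L1)} holds.
If $x\ne x_J$, choose $M\in x\sm z_J$ of least length and a simple
submodule $s$ of $M$. Then $M/s$ lies in $x$, and hence in $z_J$. So
$M\in x_{J\cup\{s\}}\sm x_J$, which proves {\bf (L2)}. The Tamari
lattices arise in this way.
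\end{example}

Next, let $P$ be a finite poset with least element $\zero$ in which
all maximal chains have length $n$. Let $\Delta(P)$ be the simplicial
complex of chains of $P\sm\{\zero\}$. For
$T\subset[n]=\{1,\dots,n\}$, let $\alpha(T)$ be the number of faces
of $\Delta(P)$ whose set of ranks is $T$. The {\it flag $h$-numbers}
$\beta(T)$ are determined by
$$\alpha(T)=\sum_{U\subset T}\beta(U).$$

The value of the $q$-Zeta polynomial of $P$ at the $q$-integer
$1+q+\cdots+q^m$ is
$$Z_m(q)=\sum_{x_1\preceq\cdots\preceq x_m}q^{\rk x_1+\cdots+\rk x_m},
\qquad Z_0(q)=1.$$
Chapoton's {\it numerator} $H_P(q,t)$ is defined by
$$\sum_{m\ge0}Z_m(q)\,t^m=\frac{H_P(q,t)}{(1-t)(1-qt)\cdots(1-q^nt)} .$$
Sorting multichains by their underlying chains shows that this series
equals
$\frac1{1-t}\sum_T\alpha(T)\prod_{i\in T}\frac{q^it}{1-q^it}$.
Consequently
\begin{equation}\label{eq:H}
H_P(q,t)=\sum_{T\subset[n]}\beta(T)\prod_{i\in T}q^it .
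\end{equation}

A {\it shelling} of $\Delta(P)$ is a linear order on its facets with
the following property. Each facet $C$ has a face $\mathcal R(C)$ such
that a face of $C$ lies in no earlier facet if and only if it contains
$\mathcal R(C)$. Counting each face in the first facet that contains
it, we then get
\begin{equation}\label{eq:beta}
\beta(T)=\#\{C\mid \text{the set of ranks of $\mathcal R(C)$ is $T$}\}.
\end{equation}

Finally, a simplicial complex of finite dimension is {\it
Cohen--Macaulay} over a field if the link of every face, including the
empty face, has no reduced homology below its dimension. A shellable
pure complex is Cohen--Macaulay over every field \cite{Bj}.

\section{Construction of the Shelling}

This section describes the shelling and states our results. Their
proofs are given in Section 3. Fix a parabolic lattice $L$ with
$n\ge1$ atoms, and fix a linear order on $S$.

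\begin{defi}
An element $w\in L$ is {\it full} if $S(w)=S$. Let $w$ be full.

\vskip 1mm
(a) An atom $s$ is {\it detachable} from $w$ if
$w=w_{S\sm\{s\}}\vee s$. We write $R(w)$ for the set of atoms that are
not detachable from $w$.

\vskip 1mm
(b) A set $J\subset S$ is {\it $w$-admissible} if $S(w_J)=J$.

\vskip 1mm
(c) An ordering $\sigma=s_1\cdots s_n$ of $S$ is {\it $w$-admissible}
if all the sets $J_i=\{s_1,\dots,s_i\}$ are $w$-admissible. We then
call $(w,\sigma)$ an {\it admissible pair} and put
$$C(w,\sigma)=\{w_{J_1},w_{J_2},\dots,w_{J_n}\}.$$
\end{defi}

For each full $w$, define a linear order $<_w$ on the nonempty subsets
of $S$ as follows.
\begin{itemize}
\item[(i)] The singletons $\{s\}$ with $s\notin R(w)$ come first, in
the order of $S$.
\item[(ii)] The other nonempty subsets follow, by increasing
cardinality, and lexicographically within each cardinality.
\end{itemize}
All singletons precede all larger sets, and $F\subsetneq G$ implies
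$F<_wG$.

\begin{defi}
Let $J$ and $J\cup\{s\}$ be $w$-admissible, with $s\notin J$. The {\it
label} of the step from $J$ to $J\cup\{s\}$ is the $<_w$-least
$w$-admissible set $F$ such that $s\in F\subset J\cup\{s\}$.

For an admissible pair $(w,\sigma)$, let $\la_i$ be the label of the
step from $J_{i-1}$ to $J_i$, where $J_0=\emptyset$. The {\it descent
set} $D(w,\sigma)\subset[n]$ is given by the following rules.

\vskip 1mm
{\bf (D1)} For $i<n$, we have $i\in D(w,\sigma)$ if and only if
$\la_i>_w\la_{i+1}$.

{\bf (D2)} We have $n\in D(w,\sigma)$ if and only if $s_n\in R(w)$.
\end{defi}

\begin{example}\label{ex:one}
Let $W$ be of type $A_3$, and write $i$ for the generator
$(i\ \,i+1)$. The permutation $w=2431$ is the join of $2314$ and
$1243$, and $R(w)=\{1,2\}$. The nonempty $w$-admissible sets are
$$\{3\}<_w\{1\}<_w\{1,2\}<_w\{1,3\}<_w\{1,2,3\}.$$
There are three admissible orderings:
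$$\begin{array}{c|c|c}
\sigma & \la_1,\ \la_2,\ \la_3 & D(w,\sigma)\\ \hline
312 & \{3\},\ \{1\},\ \{1,2\} & \{3\}\\
132 & \{1\},\ \{3\},\ \{1,2\} & \{1,3\}\\
123 & \{1\},\ \{1,2\},\ \{3\} & \{2\}
\end{array}$$
\end{example}

List the full elements by increasing $|R(w)|$, breaking ties in any
way. Order the admissible pairs first by $w$, and then
lexicographically by $(\la_1,\dots,\la_n)$ with respect to $<_w$. This
is a linear order, because $s_i$ is the only element of
$\la_i\sm J_{i-1}$ and so the labels determine $\sigma$.

\begin{thm}\label{thm:main}
Let $L$ be a parabolic lattice with $n\ge1$ atoms.

{\rm (a)} All maximal chains of $P(L)$ have length $n$, and
$\rk x=|S(x)|$. The map $(w,\sigma)\mapsto C(w,\sigma)$ is a bijection
from the admissible pairs onto the facets of $\Delta(P(L))$.

{\rm (b)} The order above is a shelling of $\Delta(P(L))$, with
$$\mathcal R(C(w,\sigma))=\{w_{J_i}\mid i\in D(w,\sigma)\}.$$

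{\rm (c)} The poset $P(L)$ is the disjoint union of the intervals
$[w_{R(w)},w]$ with $w$ full, and these intervals are Boolean.
\end{thm}

For the weak order, this answers Chapoton's question.

\begin{thm}\label{thm:zeta}
Let $W$ be a finite Coxeter group of rank $n\ge1$. The flag $h$-number
$\beta(T)$ of $P(W)$ is the number of admissible pairs with descent
set $T$, and
$$H_{P(W)}(q,t)=\sum_{(w,\sigma)}\ \prod_{i\in D(w,\sigma)}q^it .$$
In particular, $H_{P(W)}$ has nonnegative coefficients. Its degree in
$t$ is $n-1$. The same statements hold for $P(L)$, for every parabolic
lattice $L$ with $n$ atoms.
\end{thm}

\begin{example}
(a) Let $W$ be dihedral of order $2m$. The longest element has
$R(w)=\emptyset$ and contributes the descent sets $\emptyset$ and
$\{1\}$. Each of the other $2m-4$ full elements contributes $\{2\}$.
Hence $H_{P(W)}=1+qt+(2m-4)q^2t$.

\vskip 2mm
(b) In type $A_3$, there are $13$ full elements and $34$ admissible
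pairs:
$$\begin{array}{l|c|l}
w & R(w) & \text{descent sets for each } w\\ \hline
4321 & \emptyset & \emptyset,\ \{1\},\ \{1\},\ \{2\},\ \{2\},\ \{1,2\}\\
2431,\ 4312 & \{1,2\} & \{2\},\ \{3\},\ \{1,3\}\\
3421,\ 4213 & \{2,3\} & \{2\},\ \{3\},\ \{1,3\}\\
2341,\ 4123 & S & \{3\}\\
2413,\ 3241,\ 4132 & S & \{3\},\ \{1,3\}\\
3142,\ 3412 & S & \{3\},\ \{2,3\}\\
4231 & S & \{3\},\ \{1,3\},\ \{2,3\},\ \{2,3\}
\end{array}$$
Therefore
$$H_{P(W)}=1+(2q+6q^2+12q^3)\,t+(q^3+8q^4+4q^5)\,t^2 .$$
\end{example}

Our last theorem shows that finiteness is exactly the right hypothesis.

\begin{thm}\label{thm:CM}
Let $(W,S)$ be a Coxeter system of finite rank. Over any field,
$\Delta(P(W))$ is Cohen--Macaulay if and only if $W$ is finite.
\end{thm}

\section{Proofs of the Theorems}

For $x\in L$, put
$$\widehat x=x\vee z_{S\sm S(x)} .$$
We will deduce Theorem \ref{thm:main} from three statements, in which
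$w$ denotes a full element.

\begin{itemize}
\item[(1)] The map $x\mapsto S(x)$ is an isomorphism from $[\zero,w]$
onto the $w$-admissible sets, ordered by inclusion. Unions of
$w$-admissible sets are $w$-admissible. If $J\subsetneq K$ are
$w$-admissible, then so is $J\cup\{s\}$ for some $s\in K\sm J$.

\item[(2)] The element $\widehat x$ is full, and $x\preceq\widehat x$.
If $x\preceq w$, then $\widehat x=w$ when $R(w)\subset S(x)$, and
$R(\widehat x)\subsetneq R(w)$ otherwise.

\item[(3)] Let $J\subset K$ be $w$-admissible. Exactly one saturated
chain of $w$-admissible sets from $J$ to $K$ has increasing labels.
Its sequence of labels is lexicographically smaller than that of every
other such chain.
\end{itemize}

For Coxeter groups, the structure of the intervals described in (1) is
essentially that found in \cite{BHZ}. Statement (3) is the usual
argument for semimodular lattices \cite{St,Bj}. We prove both in our
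setting.

\vskip 3mm
\noindent{\bf Proof of (1).}
The elements of $[\zero,w]$ are the $w_J$ with $J$ admissible, and
$w_J$ has support $J$. If $J\subset K$, then $w_J=(w_K)_J\preceq w_K$.
Conversely, $x\preceq y$ implies $x\le y$, and hence
$S(x)\subset S(y)$. This proves the first assertion.

If $J$ and $K$ are admissible, then $w_{J\cup K}\ge w_J\vee w_K$, and
the right-hand side has support $J\cup K$. So $J\cup K$ is admissible.

Now let $J\subsetneq K$ be admissible. Since $w_K\ne w_J=(w_K)_J$,
condition {\bf (L2)} gives an atom $s$ with
$w_{K\cap(J\cup\{s\})}\ne w_J$. This forces $s\in K\sm J$ and
$w_{J\cup\{s\}}\ne w_J$. The support of $w_{J\cup\{s\}}$ lies between
$J$ and $J\cup\{s\}$. If it were $J$, we would have
$w_{J\cup\{s\}}=(w_{J\cup\{s\}})_J=w_J$. Hence $J\cup\{s\}$ is
admissible. \hfill$\square$

\vskip 3mm
\noindent{\bf Proof of (2).}
By \eqref{eq:supp}, $\widehat x$ is full. By {\bf (L1)} and
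\eqref{eq:proj}, we have $(\widehat x)_{S(x)}=x$, so
$x\preceq\widehat x$.

For $K\subset S$, define an operator on $L$ by
$$E_K(y)=y_{S\sm K}\vee z_K .$$
Again by {\bf (L1)} and \eqref{eq:proj},
\begin{equation}\label{eq:E}
E_KE_{K'}(y)=y_{S\sm(K\cup K')}\vee z_{K'\sm K}\vee z_K=E_{K\cup K'}(y).
\end{equation}
Thus the $E_K$ are commuting idempotents, and $E_K$ is the product of
the $E_{\{s\}}$ with $s\in K$. An atom $s$ is detachable from a full
element exactly when $E_{\{s\}}$ fixes that element.

Let $x\preceq w$ and $J=S(x)$. Then $x=w_J$, so
$\widehat x=E_{S\sm J}(w)$. If $R(w)\subset J$, then $E_{\{s\}}$ fixes
$w$ for every $s\notin J$, and therefore $\widehat x=w$.

In any case, \eqref{eq:E} shows that $E_{\{s\}}$ fixes $\widehat x$ if
$s\notin J$, and also if $E_{\{s\}}$ fixes $w$. Hence
$R(\widehat x)\subset R(w)\cap J$. This is a proper subset of $R(w)$
when $R(w)\not\subset J$. \hfill$\square$

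\vskip 3mm
\noindent{\bf Proof of (3).}
We use induction on $|K\sm J|$, the case $J=K$ being trivial. By (1),
each step of a saturated chain adds one atom. The labels along a chain
are distinct, since each contains an atom that lies in no earlier
label.

Let $F$ be the $<_w$-least admissible subset of $K$ that is not
contained in $J$. Take a saturated chain of admissible sets from
$\emptyset$ to $F$. Its first member not contained in $J$ has exactly
one element $s$ outside $J$. This member is a subset of $F$, so it
equals $F$ by minimality. Thus $F\sm J=\{s\}$, and
$J\cup\{s\}=J\cup F$ is admissible.

Consider any saturated chain from $J$ to $K$. Each of its labels is an
admissible subset of $K$ not contained in $J$, and so it is at least
$F$. The step that adds $s$ ends at a set containing $F$, so its label
is $F$. Hence the least label of the chain is $F$, and it occurs only
at that step.

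It follows that an increasing chain must begin by adding $s$, and that
the lexicographically first chain must do the same. A chain that
begins in this way is increasing if and only if its remaining part is.
The induction hypothesis for $J\cup\{s\}\subset K$ completes the proof.
\hfill$\square$

\vskip 4mm
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Supports increase strictly along chains, and every $x$ lies below the
full element $\widehat x$. So the maximal elements of $P(L)$ are the
full ones, and (a) follows from (1).

\vskip 2mm
To prove (b), let $\gamma$ be a face of $C(w,\sigma)$, possibly empty,
and let $T$ be its set of ranks. We must show that $C(w,\sigma)$ is the
first facet containing $\gamma$ if and only if $D(w,\sigma)\subset T$.

Let $k=\max(T\cup\{0\})$, so that $x=w_{J_k}$ is the largest element
of $\gamma\cup\{\zero\}$. By (2), $\widehat x$ precedes every other
full element above $x$. The first facet containing $\gamma$ therefore
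ends at $\widehat x$. By (3), it is obtained by filling each gap of the
chain $\gamma\cup\{\zero,\widehat x\}$ with its unique increasing
chain. Hence $C(w,\sigma)$ is that facet if and only if both of the
following conditions hold.

\vskip 1mm
{\bf (F1)} $R(w)\subset J_k$.

{\bf (F2)} $\la_i<_w\la_{i+1}$ for all $i\in[n-1]\sm T$.

\vskip 1mm\noindent
By {\bf (D1)}, condition {\bf (F2)} says that
$D(w,\sigma)\cap[n-1]\subset T$. Assume that it holds. It remains to
check that {\bf (F1)} is then equivalent to
$n\notin D(w,\sigma)\sm T$.

\vskip 2mm
{\bf (Case 1)} Let $k=n$. Then $J_k=S$ and $n\in T$, so both
statements are true.

\vskip 2mm
{\bf (Case 2)} Let $k<n$ and $s_n\in R(w)$. Since $s_n\notin J_k$,
condition {\bf (F1)} fails. By {\bf (D2)}, we have
$n\in D(w,\sigma)\sm T$. So both statements are false.

\vskip 2mm
{\bf (Case 3)} Let $k<n$ and $s_n\notin R(w)$. Then
$n\notin D(w,\sigma)$, and we have to prove {\bf (F1)}. As $s_n$ is
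detachable from $w$, we have $s_n\le w$. So $\{s_n\}$ is admissible
and $\la_n=\{s_n\}$. By {\bf (F2)},
$$\la_{k+1}<_w\cdots<_w\la_n=\{s_n\}.$$
The only sets that precede $\{s_n\}$ are singletons outside $R(w)$.
Since $s_i\in\la_i$, none of $s_{k+1},\dots,s_n$ lies in $R(w)$. This
is {\bf (F1)}, and (b) is proved.

\vskip 2mm
For (c), let $w$ be full and put $R=R(w)$. By \eqref{eq:E}, we have
$w=E_{S\sm R}(w)=w_R\vee z_{S\sm R}$. Comparing supports gives
$S(w_R)=R$. For every $J\supset R$, the element
$w_J=w_R\vee z_{J\sm R}$ then has support $J$. So $[w_R,w]$ is Boolean
by (1). By (2), this interval is the fiber of the map
$x\mapsto\widehat x$ over $w$, and the fibers partition $L$.
\hfill$\square$

\vskip 4mm
\noindent{\bf Proof of Theorem \ref{thm:zeta}.}
By Example \ref{ex:weak}, we may treat an arbitrary parabolic lattice.
The formulas for $\beta(T)$ and for the numerator follow from Theorem
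\ref{thm:main}, \eqref{eq:beta} and \eqref{eq:H}.

For $w=z_S$, we have $R(w)=\emptyset$, every ordering is admissible,
and $\la_i=\{s_i\}$. The decreasing ordering has descent set $[n-1]$,
so the degree in $t$ is at least $n-1$.

Suppose that some admissible pair has $D(w,\sigma)=[n]$. Its labels
decrease and $\la_1=\{s_1\}$, so all of them are singletons. Then
every atom lies below $w$, whence $w=z_S$ and $R(w)=\emptyset$. By
{\bf (D2)}, this contradicts $n\in D(w,\sigma)$. \hfill$\square$

\vskip 4mm
\noindent{\bf Proof of Theorem \ref{thm:CM}.}
If $W$ is finite, the complex is pure and shellable by Theorem
\ref{thm:main}, and so it is Cohen--Macaulay.

Let $W$ be infinite. Choose a minimal set $M\subset S$ such that $W_M$
is infinite. Put $m=|M|\ge2$ and $J=S\sm M$. List $S$ as
$s_1,\dots,s_n$ with the elements of $J$ first, and put
$u_i=s_1\cdots s_i$. Then $e=u_0\prec u_1\prec\cdots\prec u_n$. Let
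$u=u_{n-m}$, which has support $J$.

Since supports increase strictly along chains, the link of the face
$\{u_1,\dots,u_{n-m}\}$ is the order complex of
$$U=\{v\mid v\succ u\}
=\{ux\mid x\ne e \text{ has no left descent in } J\}.$$
It has dimension $m-1$. We will show that it has nonzero reduced
homology in degree $m-2$.

Let $B$ be the poset of nonempty proper subsets of $M$. Its order
complex is a sphere of dimension $m-2$. Define
$$\varphi:U\to B,\quad \varphi(ux)=N(x)\cap S,
\qquad\quad
\psi:B\to U,\quad \psi(F)=u\,w_0(F).$$
The set $\varphi(ux)$ is a nonempty subset of $M$ that generates a
finite group, so it lies in $B$. The map $\psi$ is defined because $M$
is minimal. Clearly $\varphi\psi$ is the identity of $B$.

Both maps preserve order. Indeed, let $ux\preceq ux'$, and put
$K=S(ux)\supset J$. Then $ux=(ux')_K=u\,x'_K$. Hence $x=x'_K\le x'$,
and $\varphi(ux)\subset\varphi(ux')$.

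Next, let $F\subset F'$ in $B$. We have $w_0(F')=w_0(F)\,y$, where
$y\in W_{F'}$ has no left descent in $F$. It has none in $J$ either,
since $J\cap F'=\emptyset$. Thus $\psi(F')_{J\cup F}=\psi(F)$, and
$\psi(F)$ has support $J\cup F$. So $\psi(F)\preceq\psi(F')$.

The sphere of dimension $m-2$ is therefore a retract of the link, and
its reduced homology embeds in that of the link. Hence $\Delta(P(W))$
is not Cohen--Macaulay over any field. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{BHZ} N. Bergeron, C. Hohlweg and M. Zabrocki, {\it Posets
related to the connectivity set of Coxeter groups}, J. Algebra
{\bf 303} (2006), 831--846.

\bibitem{Bj} A. Bj\"orner, {\it Shellable and Cohen--Macaulay
partially ordered sets}, Trans. Amer. Math. Soc. {\bf 260} (1980),
159--183.

\bibitem{BB} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter
Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

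\bibitem{Ch} F. Chapoton, {\it On a $q$-analogue of the Zeta
polynomial of posets}, arXiv:2402.11979.

\bibitem{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and
H. Thomas, {\it Lattice theory of torsion classes: beyond
$\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B {\bf 10}
(2023), 542--612.

\bibitem{Je} P. Jedli\v{c}ka, {\it A combinatorial construction of the
weak order of a Coxeter group}, Comm. Algebra {\bf 33} (2005),
1447--1460.

\bibitem{Re} N. Reading, {\it Lattice congruences of the weak order},
Order {\bf 21} (2004), 315--344.

\bibitem{St} R. P. Stanley, {\it Finite lattices and Jordan--H\"older
sets}, Algebra Universalis {\bf 4} (1974), 361--371.

\bibitem{WL} Q. Wang and W. Li, {\it $q$-Zeta positivity for root and
Ferrers-cell posets}, arXiv:2609.24541.

\end{thebibliography}

\end{document}
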